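\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Clf}{C^{\mathrm{lf}}}
\newcommand{\rBar}{\overline{\mathrm{Bar}}\,}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Derivations, bialgebras and formality]{Derivations of brace algebras, deformations of bialgebras and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Ginot and Yalin that identifies the deformation $L_\infty$-algebra of a conilpotent bialgebra with the tangent complex of its cobar $E_2$-algebra. We deduce the $E_3$-structure on the Gerstenhaber--Schack complex, and its formality for the symmetric bialgebra on an arbitrary complex. The comparison is a strict morphism, by which a derivation of a brace algebra acts on the bar construction, and a filtration shows that it is a quasi-isomorphism. We also identify a convergence condition that the original statement needs.
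\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The deformations of a bialgebra $B$ are governed by the complex of Gerstenhaber and Schack \cite{GS},
\[
C(B)=\prod_{m,n\geq1}\Hom(B^{\otimes m},B^{\otimes n})[-m-n].
\]
Its shift $g_B=C(B)[2]$ is an $L_\infty$-algebra, whose Maurer--Cartan elements deform $B$, together with its differential, as a homotopy bialgebra \cite{Mar,MV,Mer}. The analogy with Hochschild cochains raises two questions. Does this structure come from an $E_3$-structure on $C(B)$? Is the latter formal for $B=\Sym(V)$, as Kontsevich conjectured \cite{Kon}?

Ginot and Yalin \cite{GY} answer both questions by comparing the deformations of $B$ with those of an $E_2$-algebra. Their argument uses the Barr--Beck--Lurie theorem, totalizations of coalgebras, Dunn additivity, classification spaces of algebras over props (developed further in \cite{GY2}), and the higher Deligne conjecture.

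The proof given here uses none of these. It starts from the observation that a derivation of a brace algebra $A$ acts letter by letter on the bialgebra $\BAR A$, and that this action is a \emph{strict} morphism of $L_\infty$-algebras into $g_{\BAR A}$. What remains is to check that one chain map is a quasi-isomorphism.

\subsection{Comparison of deformation complexes}

The cobar construction $\Omega B=\bigoplus_{n\geq1}(\bar B[-1])^{\otimes n}$ is a non-unital $E_2$-algebra. Its tangent complex $T_{\Omega B}$ is the dg Lie algebra of derivations of a cofibrant resolution. Let $\widehat\Omega B$ be the cobar construction formed with a product in place of the sum. Let $\Clf(B)\subset C(B)$ be the subcomplex of normalized cochains that are \emph{locally finite}: on any given input, they have nonzero components for only finitely many $n$.

\begin{thm}\label{T:comparison}
Let $B$ be a conilpotent dg bialgebra.

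(1) There is an $L_\infty$-morphism $T_{\Omega B}\to g_B$ whose linear part is homotopic to a quasi-isomorphism $T_{\Omega B}\to\Clf(B)[2]$ followed by the inclusion.

(2) Suppose that $\Omega B\to\widehat\Omega B$ is a quasi-isomorphism, as happens when $\bar B$ lies in cohomological degrees $\geq0$, or in degrees $\leq-2$. Then $T_{\Omega B}\to g_B$ is a quasi-isomorphism, and the formal moduli problems of the bialgebra $B$ and of the $E_2$-algebra $\Omega B$ are equivalent.

(3) A connected homotopy associative bialgebra is weakly equivalent to a connected strict one with a quasi-isomorphic deformation $L_\infty$-algebra. So (1) and (2) extend to it, with $\Omega$ and $\Clf$ computed on the strict model.
\end{thm}

This is Theorem 0.6(2) of \cite{GY}. That paper defines the Gerstenhaber--Schack complex as $C(B)$, but computes it for $\Sym(V)$ as $\Clf(B)$. For $\Clf(B)$ no further hypothesis is needed. For $C(B)$ the hypothesis in (2) cannot be dropped. Theorem 0.6(1) of \cite{GY}, the variant in which the differential is not deformed, is false as stated. Both counterexamples are in Remark~\ref{R:counter}.

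\subsection{The $E_3$-structure}

We say that an $E_3$-structure on $C(B)$ \emph{refines} $g_B$ if its underlying $L_\infty$-algebra has an $L_\infty$-morphism to $g_B$ that induces the identity on cohomology.

\begin{thm}\label{T:E3}
Let $B$ be a conilpotent dg bialgebra, and let $P$ be a cell model of $\Omega B$ as a $2$-Poisson algebra.

(1) The dg $3$-Poisson algebra $Z(P)$ of polyvector fields on $P$ satisfies $Z(P)[2]\simeq T_{\Omega B}$ as dg Lie algebras. It therefore induces an $E_3$-structure on $\Clf(B)$.

(2) If $\Omega B\to\widehat\Omega B$ is a quasi-isomorphism, it induces an $E_3$-structure on $C(B)$ that refines $g_B$.

(3) If $B$ has zero differential, then, without that hypothesis, the completion of this structure is an $E_3$-structure on $C(B)$ that refines $g_B$.
\end{thm}

This is the structure given by Tamarkin's solution of the higher Deligne conjecture (Remark~\ref{R:Tam}), which is also the one used in the formality argument of \cite{GY}.

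\subsection{The formality theorem}

The next statement contains Theorem 0.8 of \cite{GY}, and needs no finiteness assumption.

\begin{thm}\label{T:formal}
Let $V$ be any $\mathbb Z$-graded complex over a field of characteristic zero, for instance $\mathbb Q$, and let $W=H^*(V)$. The $E_3$-algebra $C(\Sym V)$, which refines $g_{\Sym V}$, is formal. It is equivalent to
\[
\prod_{m,n\geq1}\Hom\bigl(\Sym^m(W[1]),\Sym^n(W[-1])\bigr)
\]
with zero differential, the product of polyvector fields and the Schouten bracket. The same holds for $\Clf(\Sym V)$, with $\prod_{m\geq1}\Hom(\Sym^m(W[1]),\Sym^{\geq1}(W[-1]))$.
\end{thm}

\subsection{Earlier work and scope}

The closest idea is Tamarkin's quantization of Lie bialgebras \cite{Ta2}. It passes from $2$-Poisson algebras to brace algebras by the formality of $E_2$, and then to Hopf algebras by the bar construction. We follow that route with derivations in place of algebras. Lemma~\ref{L:unit} is due to Young \cite{You}. Lemma~\ref{L:free} is a known computation, of the kind found in \cite{Ta2,Fr2}. The endomorphism properad of a morphism, used in Lemma~\ref{L:inv}, is a standard device \cite{Fr1}. We include the short proofs of all three.

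Merkulov \cite{Mer} deduced the $L_\infty$-formality of $g_{\Sym V}$ from the Etingof--Kazhdan theorem, which we do not use. Hinich and Lemberg \cite{HL} proved formality, in the case of a finite-dimensional vector space, for the $E_3$-structure constructed by Shoikhet. They left open its relation to $g_B$. We do not compare our $E_3$-structure with Shoikhet's, or with that of Francis \cite{Fra}.

Two further corollaries of \cite{GY} are not treated here: the extension of the $E_3$-structure to the larger complexes in which $m$ or $n$ may be zero, and the application to quantization.

\section*{Notations}

\begin{itemize}
\item $\K$ is a field of characteristic zero. Complexes are $\mathbb Z$-graded, differentials have degree $1$, and Koszul signs are left implicit.
\item Bialgebras are dg, unital and counital, and $\bar B$ is the kernel of the counit. Algebras over operads are non-unital.
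\item For a dg algebra $A$, we put $\BAR A=\bigoplus_{m\geq0}(A[1])^{\otimes m}$. For an augmented dg algebra $H$, we write $\rBar H$ for the part of $\BAR\bar H$ with $m\geq1$.
\item $Pois_n$ is the operad of Poisson algebras with bracket of degree $1-n$. Since $E_3$ is formal over $\mathbb Q$ \cite{FW}, we identify $E_3$-algebras with homotopy $Pois_3$-algebras.
\item Homotopy transfer and the inversion of $\infty$-quasi-isomorphisms \cite[Chapter 10]{LV} are used freely.
\end{itemize}

\section{Recollections}

\subsection{Brace algebras}

A \emph{brace algebra}, or homotopy Gerstenhaber algebra \cite{GV}, is a dg associative algebra $A$ with a product on $\BAR A$ that makes the latter a dg bialgebra. One requires that the projection of this product to $A[1]$ vanish when the first factor is a word of length at least $2$. The remaining components of the projection are the braces $a\{b_1,\dots,b_q\}$. A commutative algebra is a brace algebra with zero braces.

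The operad $Br$ of brace algebras is an $E_2$-operad \cite{McS}. Its cohomology $Pois_2$ is generated by the product and by the commutator of $a\{b\}$. Let $\cO$ be the minimal model of $Pois_2$. By the formality of $E_2$ over $\mathbb Q$ \cite{Ta1}, we can fix quasi-isomorphisms
\begin{equation}\label{E:formality}
Br\longleftarrow\cO\longrightarrow Pois_2
\end{equation}
that induce the identity on cohomology. These operads lie in degrees $\leq0$. So the two composites $\cO\to Com$ coincide, both being the projection to $H^0$.

For a bialgebra $B$, the dg algebra $\Omega B$ is a brace algebra \cite{Kad,You}. In terms of the iterated coproduct of $b$,
\begin{equation}\label{E:brace}
[b]\{[c_1|\cdots|c_q]\}=[b^{(1)}c_1|\cdots|b^{(q)}c_q].
\end{equation}
In general, $x\{y_1,\dots,y_r\}$ is the sum of all the ways of applying this rule to $r$ distinct letters of $x$, in order. In particular $[b]\{y_1,\dots,y_r\}=0$ for $r\geq2$.

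We use the following classical facts \cite[Chapters 2, 3 and 13]{LV}.
\begin{itemize}
\item The functor $\BAR$ preserves quasi-isomorphisms.
\item The counit $\Omega\BAR A\to A$ is a quasi-isomorphism. So is the unit $\eta:B\to\BAR\Omega B$, for a conilpotent coalgebra $B$.
\item The projection $\Omega\Sym(V)\to\Sym^{\geq1}(V[-1])$ is a quasi-isomorphism of dg algebras.
\item The inclusions of $V[1]$ in $\rBar T(V)$, and in the reduced Chevalley--Eilenberg complex of the free Lie algebra on $V$, are quasi-isomorphisms.
\end{itemize}

\subsection{Cell algebras}

Let $R$ be a dg algebra over an operad, and suppose that, apart from its differential, it is free on a graded space $X=\bigoplus_{p\geq1}X_p$. Give $X_p$ the weight $p$, and let $F_pR$ be the span of the monomials of total weight $\leq p$. We call $R$ a \emph{cell algebra} if $dX_p\subset F_{p-1}R$ for all $p$. Then $\gr R$ is the free dg algebra on $(X,0)$.

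Cell algebras are cofibrant, and every algebra receives a surjective quasi-isomorphism from one. To see this, attach generators successively as in \cite{Hin}, and give each a weight larger than the weights of the finitely many monomials in its differential.

We regard $\Omega B$ as an $\cO$-algebra through \eqref{E:formality}, and choose such a resolution $Q\to\Omega B$. By definition, $T_{\Omega B}=\Der(Q)$. Extending operations along \eqref{E:formality} gives two more cell algebras on the same generators $X$:
\begin{equation}\label{E:models}
A=Br\circ_{\cO}Q,\qquad P=Pois_2\circ_{\cO}Q .
\end{equation}

\subsection{The deformation complex of a bialgebra}\label{S:def}

We use the following results of Markl and Merkulov--Vallette \cite{Mar,MV}, in the form given in \cite{Mer}. The properad of bialgebras without unit and counit has a minimal model $Bialg_\infty$. It is freely generated by one operation $\xi_{m,n}$ of degree $3-m-n$ for each $m,n\geq1$ with $m+n\geq3$. For a morphism of dg properads $\varphi:Bialg_\infty\to\cQ$, put
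\[
g(\cQ)=\prod_{m,n\geq1}\cQ(m,n)[2-m-n].
\]
The factors with $m+n\geq3$ form an $L_\infty$-algebra, whose brackets are read off from the differential of $Bialg_\infty$, and $\varphi$ is a Maurer--Cartan element of it. The dg Lie algebra $\cQ(1,1)$ acts on it by composition at the outputs and the inputs. The $L_\infty$-structure of $g(\cQ)$ is that of the semidirect product, twisted by $\varphi$. It is strictly functorial in $\cQ$.

We put $g_B=g(End_B)$; this is the algebra $g^{\varphi^+}_{Bialg^+,B}$ of \cite{GY}. When $B$ is a strict bialgebra, its differential is that of $C(B)[2]$.

We recall that differential for the complex with factors $\Hom(H^{\otimes m},H'^{\otimes n})$ attached to a morphism of bialgebras $f:H\to H'$. It is the sum of the internal differential and of
\begin{align*}
\delta_hc\,(a_0,\dots,a_m)&=\Delta^{(n)}f(a_0)\cdot c(a_1,\dots,a_m)+\sum_i\pm\, c(\dots,a_{i-1}a_i,\dots)\\
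&\qquad\pm c(a_0,\dots,a_{m-1})\cdot\Delta^{(n)}f(a_m),\\
\delta_vc\,(a_1,\dots,a_m)&=f(a_1'\cdots a_m')\otimes c(a_1'',\dots,a_m'')+\sum_i\pm\,\Delta_i\,c(a_1,\dots,a_m)\\
&\qquad\pm c(a_1',\dots,a_m')\otimes f(a_1''\cdots a_m''),
\end{align*}
where $\Delta a=a'\otimes a''$.

This is the part $m,n\geq1$ of a bicosimplicial complex, whose codegeneracies are given by the unit and the counit. The normalized cochains therefore form a quasi-isomorphic subcomplex. As a graded space, it is $\Hom(\rBar H,\widehat\Omega H')$. It contains the subcomplex
\[
\Clf(H,H')=\Hom(\rBar H,\Omega H'),
\]
and $\Clf(B)=\Clf(B,B)$.

\section{Filtrations and homotopy invariance}

\subsection{Triangular differentials}

\begin{defn}
Let $M$ and $N$ be complexes, and let $0=F_0M\subset F_1M\subset\cdots$ be an exhaustive filtration by subcomplexes. Let $G^p\subset\Hom(M,N)$ consist of the maps that vanish on $F_{p-1}M$. A differential on the graded space $\Hom(M,N)$ is \emph{triangular} if its difference with the usual one sends $G^p$ into $G^{p+1}$ for all $p$.
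\end{defn}

In that case $G$ is a complete filtration by subcomplexes, $G^1$ is the whole complex, and
\[
G^p/G^{p+1}=\Hom(\gr_pM,N)
\]
with the usual differential. Hence \emph{a filtered chain map between two such complexes is a quasi-isomorphism as soon as it is one on these quotients}. For example, if $R$ is a cell algebra on $X$, the differential of $\Der(R)=\Hom(X,R)$ is triangular.

\begin{lem}\label{L:operad}
The maps $A\leftarrow Q\to P$ are quasi-isomorphisms. They induce quasi-isomorphisms of dg Lie algebras $\Der(A)\leftarrow\Der(Q)\to\Der(P)$.
\end{lem}
\begin{proof}
On associated graded objects the maps are $Br(X)\leftarrow\cO(X)\to Pois_2(X)$, which proves the first claim. Derivations extend along \eqref{E:models}, compatibly with commutators and differentials. On $G^p/G^{p+1}$ we obtain the quasi-isomorphisms $\Hom(X_p,A)\leftarrow\Hom(X_p,Q)\to\Hom(X_p,P)$.
\end{proof}

A filtration $\K=F_0H\subset F_1H\subset\cdots$ of a bialgebra by subcomplexes is \emph{admissible} if it is exhaustive and is preserved by the product and the coproduct. The coradical filtration of a conilpotent bialgebra is admissible. We filter $\rBar H$ and $\Omega H$ by the sum of the filtration degrees of the letters.

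\begin{lem}\label{L:tri}
Let $f:H\to H'$ be a morphism of bialgebras, where $H$ has an admissible filtration. The Gerstenhaber--Schack differentials on $\Hom(\rBar H,\Omega H')$ and on $\Hom(\rBar H,\widehat\Omega H')$ are triangular.
\end{lem}
\begin{proof}
Let $c\in G^p$, and evaluate its differential on a word of filtration $\leq p$. Every letter has positive filtration, so the two outer terms of $\delta_hc$ vanish. The inner terms give the bar differential.

For $a\in F_q\bar H$ we have $\Delta a-1\otimes a\in\bar H\otimes F_{q-1}H$, and symmetrically. So the outer terms of $\delta_vc$ reduce to $1\otimes c$ and $\pm c\otimes1$. Together with the inner terms, they give the cobar differential.
\end{proof}

\subsection{Invariance}

A \emph{filtered quasi-isomorphism} of bialgebras is a morphism $f$ that preserves some admissible filtrations, and for which $\gr f$ is a quasi-isomorphism. Then $f$ and $\rBar\gr f$ are quasi-isomorphisms. So is $\Omega f$, because $\gr_p\Omega H$ involves only words of length $\leq p$.

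\begin{lem}\label{L:inv}
Let $f:H\to H'$ be a strict morphism of $Bialg_\infty$-algebras. Suppose that it is a quasi-isomorphism, and is injective or surjective.

(1) There are strict quasi-isomorphisms of $L_\infty$-algebras $g_H\leftarrow g_f\to g_{H'}$.

(2) If $f$ is a filtered quasi-isomorphism of bialgebras, they restrict to a zigzag of quasi-isomorphisms between $\Clf(H)[2]$ and $\Clf(H')[2]$.
\end{lem}
\begin{proof}
(1) The pairs $(c,c')$ with $f^{\otimes n}c=c'f^{\otimes m}$ form a sub-properad $End_f$ of $End_H\times End_{H'}$, which receives $Bialg_\infty$. In each arity it is the pullback of
\[
\Hom(H^{\otimes m},H^{\otimes n})\longrightarrow\Hom(H^{\otimes m},H'^{\otimes n})\longleftarrow\Hom(H'^{\otimes m},H'^{\otimes n}).
\]
Both arrows are quasi-isomorphisms, and one is surjective. So both projections of $End_f$ are quasi-isomorphisms. Put $g_f=g(End_f)$.

For degree reasons, the differential of $\xi_{m,n}$ involves only generators with smaller $m+n$. Hence the differential of any $g(\cQ)$ is that of $\cQ$ plus terms that raise $m+n$. The complete filtration by $m+n$ now gives the result.

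(2) By Lemma~\ref{L:tri}, both arrows in $\Clf(H,H)\to\Clf(H,H')\leftarrow\Clf(H',H')$ are quasi-isomorphisms. One of them is surjective. Their pullback, shifted by $2$, is the required subcomplex of $g_f$.
\end{proof}

\section{From brace algebras to bialgebras}

\subsection{The bar construction of a cell algebra}

\begin{lem}\label{L:unit}
For a conilpotent bialgebra $B$, the unit $\eta:B\to\BAR\Omega B$ is an injective filtered quasi-isomorphism of bialgebras.
\end{lem}
\begin{proof}
The maps $b\otimes c\mapsto\eta(bc)$ and $b\otimes c\mapsto\eta(b)\eta(c)$ are morphisms into a cofree conilpotent coalgebra. It suffices to compare their projections to $\Omega B[1]$, for $b,c\in\bar B$. The first projection is $[bc]$. Since the higher braces of a one-letter word vanish, the second is $[b]\{[c]\}=[bc]$. So $\eta$ is multiplicative, and it is clearly injective.

By \eqref{E:brace}, the coradical filtration of $B$ induces an admissible filtration of $\BAR\Omega B$. The map $\gr\eta$ is the unit for the conilpotent coalgebra $\gr B$, so it is a quasi-isomorphism.
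\end{proof}

\begin{lem}\label{L:free}
For a graded space $X$, the inclusion $X[2]\to\rBar\BAR Br(X)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Let $L$ be the free Lie algebra on $X[1]$, and let $U=T(X[1])$ be its enveloping bialgebra. Sending a generator to the corresponding one-letter word defines a morphism of brace algebras $j:Br(X)\to\Omega U$.

The cohomology of its source is $Pois_2(X)=\Sym^{\geq1}(L[-1])$. By the Poincar\'e--Birkhoff--Witt theorem, $U\cong\Sym(L)$ as coalgebras. So the cohomology algebra of the target is also $\Sym^{\geq1}(L[-1])$, generated by the one-letter words $[l]$ with $l\in L$. By \eqref{E:brace}, the bracket of two one-letter words is their commutator in $U$. Hence $H^*(j)$ is the identity on $L[-1]$. Being multiplicative, it is an isomorphism.

With Lemma~\ref{L:unit}, we obtain quasi-isomorphisms of augmented dg algebras
\[
\BAR Br(X)\longrightarrow\BAR\Omega U\longleftarrow U,
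\]
which agree on $X[1]$. Apply $\rBar$, and recall that $X[2]\to\rBar U$ is a quasi-isomorphism.
\end{proof}

The next proposition is the main step. For a derivation $D$ of a brace algebra $A$, define an endomorphism of $\BAR A$ by
\[
\theta(D)[a_1|\cdots|a_k]=\sum_i\pm\,[a_1|\cdots|Da_i|\cdots|a_k].
\]

\begin{prop}\label{P:key}
Let $A$ be a cell brace algebra and $H=\BAR A$. Then $\theta:\Der(A)\to g_H$ is a strict morphism of $L_\infty$-algebras, and it is a quasi-isomorphism onto the subcomplex $\Clf(H)[2]$.
\end{prop}
\begin{proof}
The map $\theta(D)$ is a coderivation of $H$. It is also a derivation, because the product of $H$ is built from the braces. Thus it is an element of $\Hom(\bar H,\bar H)\subset\Clf(H)[2]$ whose action annihilates the Maurer--Cartan element $\varphi$ given by the product and the coproduct.

By the description in \S\ref{S:def}, on such elements the differential of $g_H$ is $[d_H,-]$, the binary bracket is the commutator, and the higher brackets vanish. Now $\theta$ preserves commutators. Also $[d_H,\theta(D)]=\theta([d_A,D])$, because $D$ is a derivation of the product of $A$. So $\theta$ is a strict morphism.

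Filter $H$ by the total weight of the letters. This filtration is admissible, and $\gr H=\BAR Br(X)$. If $D$ vanishes on the generators of weight $<p$, then $\theta(D)$ vanishes on $F_{p-1}H$. So $\theta$ is filtered, and by Lemma~\ref{L:tri} it induces on $G^p/G^{p+1}$ the first arrow of
\[
\Hom(X_p,A)\longrightarrow\Hom\bigl(\gr_p\rBar H,\,\Omega H\bigr)[2]\longrightarrow\Hom(X_p[2],A)[2].
\]
The second arrow restricts along $X_p[2]\to\gr_p\rBar H$ and composes with the counit $\Omega\BAR A\to A$. It is a quasi-isomorphism, by the weight $p$ part of Lemma~\ref{L:free}. The composite of the two arrows is the identity, up to sign. So the first arrow is a quasi-isomorphism for every $p$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:comparison}(1) and (2)}

The resolution $Q\to\Omega B$ factors through a surjection of brace algebras $A\to\Omega B$, which is a quasi-isomorphism by Lemma~\ref{L:operad}. Consider
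\[
\BAR A\longrightarrow\BAR\Omega B\stackrel{\eta}{\longleftarrow}B.
\]
The left arrow is a surjective filtered quasi-isomorphism, for the filtrations by word length. The right arrow is an injective one, by Lemma~\ref{L:unit}. Lemma~\ref{L:operad}, Proposition~\ref{P:key} and Lemma~\ref{L:inv} give
\[
T_{\Omega B}=\Der(Q)\stackrel{\sim}{\longrightarrow}\Der(A)\stackrel{\theta}{\longrightarrow}g_{\BAR A}\simeq g_{\BAR\Omega B}\simeq g_B .
\]
They also show that this zigzag restricts to a zigzag of quasi-isomorphisms from $T_{\Omega B}$ to $\Clf(B)[2]$. This proves (1).

Under the hypothesis of (2), Lemma~\ref{L:tri} shows that
\[
\Hom(\rBar B,\Omega B)\longrightarrow\Hom(\rBar B,\widehat\Omega B)
\]
is a quasi-isomorphism. Hence so is $T_{\Omega B}\to g_B$. If $\bar B$ lies in degrees $\geq0$, or in degrees $\leq-2$, each degree involves finitely many word lengths, so $\Omega B=\widehat\Omega B$. Finally, quasi-isomorphic $L_\infty$-algebras $g$ have equivalent moduli problems $R\mapsto MC_\bullet(g\otimes\mathfrak m_R)$ \cite{DR}. \qed

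\begin{rem}\label{R:conv}
In \cite{GY}, the moduli problem of an $\cO$-algebra $R$ is defined by the convolution Lie algebra $h_R=\Hom(\mathcal B R,R)$, where $\mathcal B$ is the operadic bar construction. It contains $\Der(R)$ as a dg Lie subalgebra. We check that $h_{\Omega B}\simeq T_{\Omega B}$.

For $R=Q$, the differential of $h_Q$ is triangular, since its twisting terms evaluate a cochain on a proper subset of the arguments. The inclusion of $X$ in $\gr\mathcal BQ=\mathcal B\,\cO(X)$ is a quasi-isomorphism \cite[\S6.5]{LV}. As in Proposition~\ref{P:key}, it follows that $\Der(Q)\to h_Q$ is a quasi-isomorphism. The proof of Lemma~\ref{L:inv}(1), with endomorphism operads, gives $h_Q\simeq h_{\Omega B}$.

Also, \cite{GY} defines its $E_2$-algebra as the twofold cobar construction of $\rBar B$. By Lemma~\ref{L:unit}, $\rBar B$ is the twofold bar construction of $\Omega B$, so $\Omega B$ is a model for it.
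\end{rem}

\subsection{Proof of Theorem \ref{T:comparison}(3)}

Let $\mathcal E$ be an operad in dg coalgebras, in degrees $\leq0$, with $\mathcal E(0)=\K$ and a surjective quasi-isomorphism to the unital associative operad. A \emph{connected homotopy associative bialgebra} is an $\mathcal E$-algebra $B$ in dg coalgebras with $\bar B$ in negative degrees. It is a $Bialg_\infty$-algebra through a fixed lift of $Bialg_\infty\to Bialg$ to the properad of such structures.

We rectify $B$ by May's two-sided bar construction \cite{May}. On coaugmented coalgebras, let $\mathbb E$ and $\mathbb T$ be the free $\mathcal E$-algebra and free associative algebra monads, in which the coaugmentation is identified with the unit. As a complex,
\[
\mathbb EC=\bigoplus_{n\geq0}\mathcal E(n)\otimes_{\Sigma_n}\bar C^{\otimes n}.
\]
So $\mathbb EC\to\mathbb TC$ is a surjective quasi-isomorphism.

Let $N$ denote normalized chains, with the Alexander--Whitney coproduct. The shuffle map is associative and symmetric, and is a morphism of coalgebras \cite[\S17]{EM}. So $N$ preserves $\mathcal E$-algebras in coalgebras, and also strict bialgebras. We obtain surjections of $\mathcal E$-algebras in coalgebras
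\[
B\longleftarrow N(\mathbb E\,\mathbb E^\bullet B)\longrightarrow N(\mathbb T\,\mathbb E^\bullet B)=:B^{st}.
\]
The first is a quasi-isomorphism by the extra degeneracy, and the second is one in each simplicial degree. The bialgebra $B^{st}$ is strict and connected, hence conilpotent. If $\bar B$ lies in degrees $\leq-2$, so does $\bar B^{st}$. By Lemma~\ref{L:inv}(1), $g_B\simeq g_{B^{st}}$. \qed

\section{Polyvector fields and the $E_3$-structure}

\subsection{The Poisson center}

Let $P$ be a dg $Pois_2$-algebra whose underlying commutative algebra is a cell algebra $\Sym^{\geq1}(Y)$. Put $P_+=\K\oplus P$, and let $\mathbb L_P$ be its module of K\"ahler differentials. The polyvector fields of positive order with values in $P$ form the space
\[
Z(P)=\prod_{k\geq1}\Hom_{P_+}\bigl(\Sym^k_{P_+}(\mathbb L_P[2]),P\bigr)=\Hom\bigl(\Sym^{\geq1}(Y[2]),P\bigr).
\]
It is a $Pois_3$-algebra for the product of polyvector fields and the Schouten bracket. The bracket of $P$ is a $d$-closed bivector $\pi$ of degree $3$ with $[\pi,\pi]=0$. We give $Z(P)$ the differential $d+[\pi,-]$. This is the augmented version of the Poisson center \cite[\S1]{Saf}.

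The definition applies to any cell $Pois_2$-algebra on generators $X$. Take $Y=L[-1]$, where $L$ is the free Lie algebra on $X[1]$, graded by weight.

\begin{lem}\label{L:pol}
For a cell $Pois_2$-algebra $P$, the inclusion $\Der(P)\to Z(P)[2]$ of the Poisson derivations among the vector fields is a quasi-isomorphism of dg Lie algebras.
\end{lem}
\begin{proof}
A Poisson derivation commutes with $\pi$, so the inclusion is a morphism of dg Lie algebras. Let $M=\Sym^{\geq1}(L[1])$ be the reduced Chevalley--Eilenberg complex of $L$, filtered by weight. Then $Z(P)=\Hom(M,P)$. The differential of a polyvector $u$, evaluated on $y_1,\dots,y_k\in Y$, consists of the terms
\[
d_P\,u(y_1,\dots,y_k),\quad u([y_i,y_j],\dots),\quad u(\dots,dy_i,\dots),\quad [y_i,u(\dots,\widehat{y_i},\dots)].
\]
The first two kinds form the usual differential of $\Hom(M,P)$. The last two involve only values of $u$ in smaller weight; for the third, expand $dy_i$ by the Leibniz rule. So the differential is triangular.

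On $G^p/G^{p+1}$, the inclusion is a section of the restriction along $X_p[2]\to\gr_pM$. This restriction is a quasi-isomorphism because $L$ is free.
\end{proof}

\begin{lem}\label{L:Zinv}
Let $f:P\to P'$ be a surjective quasi-isomorphism of dg $Pois_2$-algebras whose underlying commutative algebras are cell algebras. Then $Z(P)$ and $Z(P')$ are linked by a zigzag of quasi-isomorphisms of dg $Pois_3$-algebras.
\end{lem}
\begin{proof}
Let $Z(P,P')$ be the complex of polyvector fields on $P$ with values in $P'$, with differential given by the same formula. Filter $Z(P)\to Z(P,P')\leftarrow Z(P')$ by the order $k$. This removes the term $[\pi,-]$.

The first map is a surjective quasi-isomorphism, because each $\Sym^k(\mathbb L_P[2])$ is a cofibrant module. Since $f$ is a weak equivalence of cofibrant commutative algebras, $P'_+\otimes_{P_+}\mathbb L_P\to\mathbb L_{P'}$ is a quasi-isomorphism of cofibrant modules \cite[\S7]{Hin}. It is therefore a homotopy equivalence, and the second map is a quasi-isomorphism too.

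The pullback consists of the pairs of $f$-related polyvector fields. These are closed under the product and the Schouten bracket. So the pullback is a dg $Pois_3$-algebra, and its two projections give the zigzag.
\end{proof}

\subsection{Proof of Theorem \ref{T:E3}}\label{S:complete}

Lemmas \ref{L:operad} and \ref{L:pol} give quasi-isomorphisms of dg Lie algebras
\[
T_{\Omega B}=\Der(Q)\longrightarrow\Der(P)\longrightarrow Z(P)[2].
\]
Parts (1) and (2) follow from Theorem~\ref{T:comparison}, by transferring the $Pois_3$-structure of $Z(P)$.

For (3), regard the grading of $B$ as an auxiliary grading, and place $B$ in cohomological degree $0$. The arguments for (1) and (2) apply word for word to complexes of graded vector spaces. Signs are then computed from the total degree, and $\Hom$ and products are formed in each bidegree. In this setting $\Omega B=\widehat\Omega B$. So (2) gives an $E_3$-structure on the bigraded complex $C^\bullet$ with
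\[
C^e=\bigoplus_{m+n=e}\Hom(B^{\otimes m},B^{\otimes n}),
\]
together with the $L_\infty$-morphism showing that it refines the deformation $L_\infty$-structure.

All the multilinear maps involved are homogeneous with respect to $e$, and $e$ is bounded below. Each component of an output therefore depends on finitely many components of the inputs. Hence these maps, and the identities between them, extend to the product totalization $\prod_eC^e[-e]=C(B)$. Its cohomology is the product of the $H^e(C^\bullet)$. This proves (3). \qed

\begin{rem}\label{R:Tam}
Tamarkin's solution of the higher Deligne conjecture \cite{Ta3} makes $h_P[-2]$ a homotopy $Pois_3$-algebra. The inclusion $Z(P)\to h_P[-2]$ is a strict morphism for this structure. This is the computation of \cite[\S5]{CW}, which is written for a zero bracket but uses only that $P$ is a strict Poisson algebra. The inclusion is a quasi-isomorphism, since $\Der(P)[-2]$ maps quasi-isomorphically to both sides. So our $E_3$-structure is Tamarkin's. None of the proofs depends on this remark.
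\end{rem}

\section{The $E_3$-formality of the symmetric bialgebra}

\begin{proof}[Proof of Theorem \ref{T:formal}]
Choose a surjective quasi-isomorphism $V\to W$. Put $B=\Sym(V)$ and $S=\Sym^{\geq1}(W[-1])$. The composite
\[
\rho:\Omega B\longrightarrow\Sym^{\geq1}(V[-1])\longrightarrow S
\]
is a surjective quasi-isomorphism of dg algebras. It vanishes on every word that has a letter of polynomial degree at least $2$. By \eqref{E:brace}, each term of a brace $x\{y_1,\dots,y_r\}$ with $r\geq1$ has such a letter. So $\rho$ is a morphism of brace algebras, where $S$ has zero braces.

The two maps $\cO\to Com$ coming from \eqref{E:formality} coincide. Hence $Q\to\Omega B\to S$ factors through a morphism of $Pois_2$-algebras $P\to S$, where $S$ has zero bracket. This morphism is surjective, and it is a quasi-isomorphism by Lemma~\ref{L:operad}. Lemma~\ref{L:Zinv} gives equivalences of $E_3$-algebras
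\[
\Clf(B)\simeq Z(P)\simeq Z(S)=\prod_{m\geq1}\Hom\bigl(\Sym^m(W[1]),\Sym^{\geq1}(W[-1])\bigr).
\]
The right-hand side has zero differential, since both $d$ and $\pi$ vanish on $S$. This is the statement for $\Clf$.

For the product totalization, Lemma~\ref{L:inv}(1) gives $g_{\Sym V}\simeq g_{\Sym W}$. We give $C(\Sym V)$ the $E_3$-structure transferred from that of $C(\Sym W)$ in Theorem~\ref{T:E3}(3), and it refines $g_{\Sym V}$. So we may assume $V=W$.

Run the preceding argument in the bigraded setting of \S\ref{S:complete}. It yields a homogeneous $\infty$-quasi-isomorphism of homotopy $Pois_3$-algebras $Z(S)\to C^\bullet$, where
\[
Z(S)^e=\bigoplus_{m+n=e}\Hom\bigl(\Sym^m(W[1]),\Sym^n(W[-1])\bigr).
\]
As before, it extends to the product totalizations, and the extension is again a quasi-isomorphism.
\end{proof}

\begin{rem}\label{R:counter}
Let $V$ be one-dimensional, so that $B=\Sym(V)$ is connected whenever $V$ lies in negative degree.

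(1) Put $V$ in degree $-1$. Then $S=t\K[t]$ with $t$ of degree $0$, and Theorem~\ref{T:formal} gives
\[
H^0(T_{\Omega B})=t\K[t],\qquad H^0(g_B)=t\K[[t]].
\]
The first space has countable dimension and the second does not. So the hypothesis of Theorem~\ref{T:comparison}(2) cannot be dropped.

(2) Put $V$ in degree $-2$. Then $g_B$, $h_{\Omega B}$ and $\Omega B$ all have one-dimensional cohomology. Theorem 0.6(1) of \cite{GY} compares the kernel of $g_B\to\Hom(B,B)$ with the kernel of $h_{\Omega B}\to\Hom(\Omega B,\Omega B)$. The first has infinite-dimensional cohomology, because $B$ is a polynomial ring with zero differential. The cohomology of the second has dimension at most $2$. So they are not quasi-isomorphic.
\end{rem}

\end{document}
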